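\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}
\allowdisplaybreaks

\begin{document}

\title{Optimal Gabor frame bounds at arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the hyperbolic secant and every real density greater than $1$, we prove that the square lattice is the unique rectangular lattice which optimizes the lower frame bound, the upper frame bound and the condition number. This was known for integer densities. From density $2$ on, a non-rectangular lattice is strictly better. For the Gaussian, we show that the square lattice minimizes the upper bound among rectangular lattices at every density.
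\end{abstract}

\maketitle

\section{Introduction}

We ask which lattice $a\Z\times b\Z$ of prescribed density $(ab)^{-1}$ gives a Gabor system its best frame bounds. For the hyperbolic secant, Faulhuber and Shafkulovska \cite[Thm.~2.1]{FS} proved that the answer is the square lattice, provided the density is an integer $n\ge2$. We remove the integrality assumption. In short, we obtain the following.

\medskip
\begin{center}
\fbox{\parbox{.9\textwidth}{
$\bullet$ \textit{Hyperbolic secant, rectangular lattices}: at every real density greater than $1$, the square lattice is the only optimizer of each frame bound and of their ratio.

\medskip
$\bullet$ \textit{Hyperbolic secant, general lattices}: at every density of at least $2$, rotating the square lattice by $45$ degrees improves both bounds.

\medskip
$\bullet$ \textit{Gaussian}: at every density, the square lattice is the only rectangular minimizer of the upper bound.
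}}
\end{center}
\medskip

The earlier optimality theorems known to us, namely \cite{FS} and the results \cite{BFS,Fau18,FSt} for the Gaussian, all require integer density. The frame operator is then unitarily equivalent to a multiplication operator, and the sharp bounds are explicit series found by Janssen \cite{Jan96}. At other densities, the frame property of the hyperbolic secant is due to Janssen and Strohmer \cite{JS}, the order of the bounds near the critical density was found in \cite{BGL}, and explicit estimates for dense irregular sets were recently given in \cite{Gag}. These results do not compare the sharp bounds of different lattices.

At non-integer density the frame operator is built from two non-commuting unitaries, and we have no formula for its spectrum. Instead, we test the frame operator of a rectangular lattice in a Fourier-invariant extremal state of the square lattice. For the lower bound, we write the frame operator as an almost Mathieu operator minus a positive remainder, and show that the remainder grows when the lattice is stretched. This works down to the critical density, where all lower bounds tend to $0$. For the upper bound, the main tool is a Perron--Frobenius argument.

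Section \ref{sec:results} states the results and Section \ref{sec:notation} fixes the notation. Auxiliary estimates are collected in Section \ref{sec:prep}. The proofs are in Section \ref{sec:sech} for the hyperbolic secant and in Section \ref{sec:gauss} for the Gaussian.

\section{The results}\label{sec:results}
We write $A(a,b)$ and $B(a,b)$ for the sharp lower and upper bound of the Gabor system over $a\Z\times b\Z$, and $\delta=(ab)^{-1}$ for the density.

\subsection{Hyperbolic secant}
This window generates a frame over $a\Z\times b\Z$ exactly when $\delta>1$ \cite{JS}. Our main result covers all of these frames.

\begin{theorem}\label{thm:main}
Let $g(x)=(\pi/2)^{1/2}\sech(\pi x)$, let $\delta>1$ be real and let $(ab)^{-1}=\delta$ with $a\ne b$. Then
\[
A(a,b)<A\big(\delta^{-1/2},\delta^{-1/2}\big)\quad\text{and}\quad B(a,b)>B\big(\delta^{-1/2},\delta^{-1/2}\big).
\]
The inequality for $B$ holds for all $\delta>0$.
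\end{theorem}

Taking the quotient and applying a unitary dilation gives the following.

\begin{corollary}
Let $\gamma>0$ and $\delta>1$. For the window $\sech(\pi x/\gamma)$, each of $A$, $B$ and $B/A$ is optimized among rectangular lattices of density $\delta$ only by $\gamma\delta^{-1/2}\Z\times\gamma^{-1}\delta^{-1/2}\Z$.
\end{corollary}

The restriction to rectangular lattices cannot be dropped.

\begin{proposition}\label{pro:rot}
Let $g$ be as in Theorem \ref{thm:main} and $\delta\ge2$. Rotating $\delta^{-1/2}\Z^2$ by $45$ degrees strictly increases the lower frame bound and strictly decreases the upper frame bound.
\end{proposition}

\subsection{Gaussian}
The rectangular version of the conjecture of Strohmer and Beaver \cite{SB}, as formulated in \cite[Sec.~2.3]{Fau19}, is the analogue of Theorem \ref{thm:main} for the Gaussian. Faulhuber and Steinerberger \cite{FSt} proved it for integer density. Our method settles the part on the upper bound. We do not prove the part on the lower bound.

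\begin{theorem}\label{thm:gauss}
Let $g(x)=2^{1/4}e^{-\pi x^2}$ and $(ab)^{-1}=\delta>0$ with $a\neq b$. Then $B(a,b)>B(\delta^{-1/2},\delta^{-1/2})$.
\end{theorem}

\section{Notation and preliminaries}\label{sec:notation}
Let $T_xf(y)=f(y-x)$ and $M_\omega f(y)=e^{2\pi i\omega y}f(y)$, and let $\F$ be the Fourier transform with kernel $e^{-2\pi i\omega y}$. Both our windows satisfy $\F g=g>0$. The frame operator over a lattice $\Lambda$ of density $\delta$ is
\[
Sf=\sum_{(x,\omega)\in\Lambda}\langle f,M_\omega T_xg\rangle M_\omega T_xg,
\]
and the sharp bounds are the minimum and maximum of its spectrum. We use three standard facts for Schwartz windows (see \cite[Chap.~6, 7]{Gro} and \cite{Jan95}). The first is Janssen's representation
\begin{equation}\label{eq:janssen}
S=\delta\sum_{(x,\omega)\in\delta\Lambda}\langle g,M_\omega T_xg\rangle M_\omega T_x .
\end{equation}
The second is Walnut's representation $Sf=b^{-1}\sum_{k,n}(T_{na}g)(T_{na+k/b}\overline g)\,T_{k/b}f$ for $\Lambda=a\Z\times b\Z$. It shows that $S$ preserves non-negative functions if $g>0$. The third is the duality $B(a,b)=(ab)^{-1}B(1/b,1/a)$, which allows us to assume $\delta\ge1$ from now on.

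Put $U=T_{\sqrt\delta}$ and $V=M_{\sqrt\delta}$, so that $VU=e^{2\pi i\delta}UV$. For a continuous $2\pi$-periodic function $f$, we denote by $f(X)$ and $f(Y)$ the corresponding functions of $U=e^{iX}$ and $V=e^{iY}$. Conjugation by $\F$ maps $f(X)$ to $f(-Y)$ and $f(Y)$ to $f(X)$.

A \emph{state} is a positive linear functional $\vp$ on the bounded operators of $L^2(\R)$ with $\vp(1)=1$. We call it \emph{invariant} if it is unchanged under conjugation by $\F$. In this case there is an even probability measure $\mu$ on the circle with
\[
\vp(f(X))=\vp(f(Y))=\int f\,d\mu .
\]

\section{Preparations}\label{sec:prep}
In Sections \ref{sec:prep} and \ref{sec:sech} we set $R=\pi\sqrt\delta\ge\pi$, $P=Re^t$ and $Q=Re^{-t}$ with $t\ge0$. As in \cite{FS,FSt}, it is convenient to differentiate with $D=s\frac{d}{ds}$. We write
\begin{equation}\label{eq:Delta}
\Delta f=f(P)+f(Q)-2f(R)=\int_{-t}^t(t-|\sigma|)\,D^2f(Re^\sigma)\,d\sigma .
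\end{equation}
All decimal constants below come from evaluating an elementary function, or an explicit rapidly convergent series, at a single point.

\subsection{The hyperbolic series}
The function $c(s)=s/\sinh s$ is decreasing, and
\begin{equation}\label{eq:c}
c(s)\ge2se^{-s},\qquad c(s)/c(s')\ge (s/s')\,e^{s'-s}\quad(0<s\le s').
\end{equation}
With all indices running over positive integers, define
\begin{gather*}
F_s(x)=1+2\sum_kc(ks)\cos kx,\qquad Z_s(x)=\sum_k\frac{\sin kx}{\sinh ks},\\
\Om(s)=4\sum_{k\text{ odd}}c(ks),\qquad \Om_*(s)=4\sum_{k\text{ even}}c(ks),\qquad E(s)=F_s(\pi)-\tfrac12=\tfrac12\big(1-\Om(s)+\Om_*(s)\big).
\end{gather*}
Let $\rho_j$ be the sum of $1/m$ over the odd divisors $m$ of $j$. Expanding $\csch$ gives
\begin{equation}\label{eq:exp}
\Om(s)=8\sum_{j\text{ odd}}\rho_j\,js\,e^{-js},\qquad \Om_*(s)=8\sum_{j\text{ even}}\rho_j\,js\,e^{-js}.
\end{equation}
By \eqref{eq:c} we have $c((k+1)s)\le2e^{-s}c(ks)$, and hence
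\begin{equation}\label{eq:alt}
\Om_*(s)\le2e^{-s}\Om(s),\qquad 1-2c(s)\le F_s(\pi)\le1-2c(s)(1-2e^{-s}).
\end{equation}
Suppressing the variable $x$, we also put
\[
\phi(s)=\frac1{\cosh s-\cos x},\qquad \psi_s=\sum_{m\text{ odd}}\phi(ms),\qquad W_s=2\sum_{m\text{ odd}}c(ms)\phi(ms)+2s\psi_s^2 .
\]

\begin{lemma}\label{lem:chord}
We have $Z_s=\psi_s\sin x$ and $F_s=\frac12+E(s)+\frac12\Om(s)(1+\cos x)-W_s\sin^2x$.
\end{lemma}
\begin{proof}
The first identity follows from $2\sum_ke^{-ks}\sin kx=\phi(s)\sin x$. By Jacobi's triple product,
\[
\vartheta=\sum_{n\in\Z}(-1)^ne^{-n^2s+inx}=\prod_{n\ge1}(1-e^{-2ns})\prod_{m\text{ odd}}(1-2e^{-ms}\cos x+e^{-2ms}),
\]
so $Z_s=\partial_x\log\vartheta$. Since $F_s=1+2s\,\partial_xZ_s$ and $\partial_x^2\vartheta=\partial_s\vartheta$, we get
\[
F_s+2sZ_s^2=1+2s\,\partial_s\log\vartheta=\mathrm{const}(s)+2\sum_{m\text{ odd}}ms\,\big(\sinh(ms)\phi(ms)-1\big).
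\]
Now insert $\sinh^2(y)\phi(y)=\cosh y+\cos x-\phi(y)\sin^2x$ and determine the constant at $x=\pi$.
\end{proof}

\begin{lemma}\label{lem:W}
Let $q=\tanh(R/2)$ and $\eta=1-1.01(1-q^2)(1+2q)$, which is positive and increasing for $R\ge\pi$. For all $x$,
\[
W_R\ge14.1Re^{-2R},\qquad 4\pi\psi_R^2\le1.05\,W_R,\qquad (2W_R+4\pi\psi_R^2)(1-\cos x)\le(1-\eta)\Om(R).
\]
\end{lemma}
\begin{proof}
Write $\phi=\phi(R)$. The first claim follows from $W_R\ge2R\phi(\csch R+\phi)$ and $\phi\ge2e^{-R}(1+e^{-\pi})^{-2}$. Next, $\phi(mR)/\phi\le(\cosh R+1)/(\cosh mR-1)$ gives $\psi_R\le1.003\phi$, while $\csch R\ge q\phi\ge0.917\phi$. Hence $W_R\ge3.82R\psi_R^2$, which implies the second claim. Finally,
\[
2W_R+4\pi\psi_R^2\le1.01\big(4c(R)\phi+8R\phi^2\big).
\]
Both $(1-\cos x)\phi$ and $(1-\cos x)\phi^2$ are largest at $x=\pi$, where $2\phi=1-q^2$ and $R\phi=q\,c(R)$. As $4c(R)\le\Om(R)$, the third claim follows.
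\end{proof}

\subsection{Growth under stretching}
For $\chi,\gamma,u\ge0$ and $r\ge1$ we have
\begin{equation}\label{eq:scale}
\cosh\chi\ge e^\gamma(1+u)\quad\Longrightarrow\quad\cosh r\chi\ge e^{r\gamma}(1+r^2u).
\end{equation}
Indeed, write $1+u=\cosh\xi$ with $0\le\xi\le\chi$. Then use that $\cosh(ry)/\cosh^ry$ increases in $y\ge0$ and that $\cosh r\xi\ge1+r^2u$.

\begin{lemma}\label{lem:growth}
Let $t\le\frac12$. With $\Delta$ acting on the variable $s$, we have for all $k$ and $x$
\[
\Delta[c(ks)]\ge1.1\,t^2c(kR)\quad\text{and}\quad\Delta[W_s]\ge10.6\,\delta t^2\,W_R .
\]
\end{lemma}
\begin{proof}
\textbf{Part 1.} Suppose that $f>0$ and $r\ge1$ satisfy
\begin{equation}\label{eq:hyp}
-D\log f(R)\ge\alpha r,\qquad -D^2\log f(Re^\sigma)\le\beta re^\sigma\quad(|\sigma|\le\tfrac12).
\end{equation}
Integrating twice gives $f(P)+f(Q)\ge2f(R)e^{-r\gamma}\cosh r\chi$, where $\gamma=\beta(\cosh t-1)$ and $\chi=\alpha t+\beta(\sinh t-t)$. With $u=t^2\le\frac14$ we have $\chi^2\ge\alpha^2u+\alpha\beta u^2/3$ and $\gamma\le0.5106\beta u$. The Taylor series then yield
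\[
\begin{array}{c|c|c}
(\alpha,\beta,K)&\cosh\chi\ge&e^\gamma\le\\\hline
(2.14,\,3.15,\,1.1)&1+2.28u+1.99u^2+0.99u^3&1+1.61u+1.5u^2\\
(4.76,\,7.54,\,10.6)&1+11.32u+27.3u^2+38.7u^3&1+3.85u+10.5u^2
\end{array}
\]
So $\cosh\chi-e^\gamma(1+Ku/2)$ is at least $u(0.12-0.4u)$ in the first case and $u(2.17-3.7u-17u^2)$ in the second. Both are non-negative, and \eqref{eq:scale} gives $\Delta f\ge Kr^2t^2f(R)$.

\textbf{Part 2.} Since $-D\log c=s\coth s-1$ and $(s\coth s)'\le1$, the function $c(ks)$ satisfies \eqref{eq:hyp} with the first set of constants and $r=k\sqrt\delta$.

For $W_s$, let $w(y)=\phi(y)\sinh y\ge\tanh(y/2)$. Then $-D\log\phi(y)=yw$, and we claim that
\[
(yw)'=w(1+y\coth y)-yw^2\le1.2\qquad(y\ge1.9).
\]
On $[1.9,2.1]$, this quadratic in $w$ is at most $(1+y\coth y)^2/(4y)$, and the convex function $(1+y\coth y)^2-4.8y$ is negative at both endpoints. For $y\ge2.1$, the vertex of the quadratic lies below $0.76<\tanh(y/2)$. Hence $(yw)'\le(y\tanh(y/2))'$. The maximum of the last function equals the positive fixed point of $\coth$, which is less than $1.2$. This proves the claim.

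Now $W_s$ is a positive combination of the functions $s\,\phi(ms)\phi(ns)$ and $s\csch(ms)\phi(ns)$. Moreover, $\log\csch$ is the average of $\log\phi$ at $x=0$ and $x=\pi$. As $\pi e^{-1/2}>1.9$, $2\pi\tanh(\pi/2)-1>4.76$ and $2.4\pi<7.54$, each of these functions satisfies \eqref{eq:hyp} with the second set of constants and $r=\frac{m+n}2\sqrt\delta$.
\end{proof}

\subsection{Interval estimates for $\Om$}
Put $\Om_0=8Re^{-R}$, so that $\Om_0\le\Om(R)$.

\begin{lemma}\label{lem:Om}
\textup{(i)} For $s\ge1.9$ we have $D^2\Om(s)\le3.2$.

\textup{(ii)} For $s\ge3.65$ we have $D^2\Om(s)>0$ and $D^2\Om_*(s)\le0.52\,D^2\Om(s)$.

\textup{(iii)} For $t\ge\frac12$ we have $\sqrt{\Om(P)\Om(Q)}\le0.701\,\Om_0$.
\end{lemma}
\begin{proof}
Let $p(s)=D^2(8se^{-s})=8s(s^2-3s+1)e^{-s}$. On $[1.9,\infty)$ it increases up to $s=4.49\ldots$, where it is less than $3.1$, and then decreases.

(i) By \eqref{eq:exp}, $D^2\Om-p=\sum_{j\ge3\text{ odd}}\rho_jp(js)$, which is decreasing. Evaluation at the endpoints gives
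\[
\begin{array}{c|ccccc}
s\in&[1.9,2.4]&[2.4,3]&[3,3.6]&[3.6,4]&[4,\infty)\\\hline
p\le&-0.76&1.20&2.49&2.94&3.10\\
D^2\Om-p\le&3.80&1.88&0.67&0.21&0.09
\end{array}
\]

(ii) Here $D^2\Om\ge p>0$. The quotient $p(2s)/p(s)=2e^{-s}\big(4+\frac{6s-3}{s^2-3s+1}\big)$ decreases and is below $0.5$ at $s=3.65$. For even $j\ge4$ we have $\rho_jp(js)/p(s)\le4j^4e^{-3.65(j-1)}$, and these numbers sum to less than $0.02$.

(iii) Since $(2n+1)\rho_{2n+1}\le1+3+\dots+(2n+1)=(n+1)^2$, we have $\Om(s)\le8se^{-s}\Xi(s)$ with $\Xi(s)=(1+e^{-2s})(1-e^{-2s})^{-3}$. Thus
\[
\Om(P)\Om(Q)/\Om_0^2\le e^{-2R(\cosh t-1)}\,\Xi(P)\,\Xi(Q).
\]
We have $0\le-D\log\Xi=c(2s)+4s/(e^{2s}-1)\le3<2\pi\sinh\frac12$. So the right-hand side decreases in $R$ and in $t\ge\frac12$. At $(R,t)=(\pi,\frac12)$ it is less than $0.701^2$.
\end{proof}

\subsection{The almost Mathieu operator}
The failure of $U$ and $V$ to commute is measured by
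\[
\varepsilon=\operatorname{dist}(\delta,\Z),\qquad\theta=\pi\varepsilon/2,\qquad\tau=\min\{1-e^{-\theta},\tfrac12\}.
\]
Finer norm estimates than those in (i) below were obtained by Boca and Zaharescu \cite{BZ} for $\alpha=\beta$. Part (ii) is a weak form of the uncertainty relation of Massar and Spindel \cite{MS}. We prove the versions we need.

\begin{lemma}\label{lem:AM}
\textup{(i)} For $0<\alpha\le\beta$, the bottom of the spectrum of $\alpha(1+\cos X)+\beta(1+\cos Y)$ is at most $2\tau\sqrt{\alpha\beta}$. For $\alpha=\beta$ it is also at most $0.78\alpha$.

\textup{(ii)} Every invariant state satisfies $\vp(1+\cos X)\ge\tau(1-\tau)$.
\end{lemma}
\begin{proof}
(i) The operator $J=\alpha\cos X+\beta\cos Y$ is a direct integral of the operators
\[
(\xi_n)\mapsto\big(\tfrac\alpha2(\xi_{n-1}+\xi_{n+1})+\beta\cos(y+2\pi n\delta)\,\xi_n\big)
\]
on $\ell^2(\Z)$, and its spectrum is the closure of the union of their spectra over $y\in\R$. This set is symmetric about $0$ and depends on $\delta$ only through $\varepsilon$. So we have to bound $\alpha+\beta-\|J\|$, which vanishes if $\varepsilon=0$.

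The unit vector at $n=0$, with $y=0$, gives $\|J\|^2\ge\beta^2+\alpha^2/2$. This proves the second claim, and the first if $\tau=\frac12$. If $0<\theta<\log2$, we replace $U,V$ by $T_{\sqrt\varepsilon},M_{\sqrt\varepsilon}$ and test with $e^{-\pi\lambda x^2}$, where $\lambda=\sqrt{\beta/\alpha}$. We obtain
\[
\alpha+\beta-\|J\|\le\alpha(1-e^{-\theta\lambda})+\beta(1-e^{-\theta/\lambda})=\sqrt{\alpha\beta}\int_0^\theta(e^{-u\lambda}+e^{-u/\lambda})\,du .
\]
The $\lambda$-derivative of the integrand has the sign of $u\sinh(\log\lambda)-\log\lambda$. So for $\lambda\ge1$ the integrand first decreases and then increases, and it is at most $\max\{2e^{-u},1\}=2e^{-u}$.

(ii) Let $z=-\vp(U)=-\vp(V)\in\R$. By the Cauchy--Schwarz inequality, $\vp(UV)$ and $\vp(VU)$ both lie within $1-z^2$ of $z^2$. Hence $z^2|1-e^{2\pi i\delta}|\le2(1-z^2)$, that is, $|z|\le(\cos\theta+\sin\theta)^{-1}$. This bound decreases on $[0,\pi/4]$, so it suffices to treat $\theta\le\log2$. In that range
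\[
(\cos\theta+\sin\theta)(2\cosh\theta-1)\ge\big(1+\theta-\tfrac{\theta^2}2-\tfrac{\theta^3}6\big)(1+\theta^2)\ge1+\theta+\tfrac{\theta^2}2+\tfrac{\theta^3}3\ge e^\theta .
\]
Therefore $|z|\le e^{-\theta}(2\cosh\theta-1)=1-\tau(1-\tau)$.
\end{proof}

\subsection{The function $E$}
At integer density the lower frame bound equals $\delta(E(P)+E(Q))$, and the qualitative part of the next lemma corresponds to \cite[Lem.~5.1]{FS}. We need a quantitative version, which we derive from positive definiteness.

\begin{lemma}\label{lem:E}
The function $E$ is increasing. For $\delta>1$, the function $G(t)=-\Delta E$ is increasing in $t\geq 0$. If $1<\delta\le2.2$ and $0<t\le\frac12$, then
\[
G(t)>\tau t^2(1.609-2.116\,t^2).
\]
\end{lemma}
\begin{proof}
\textbf{Part 1.} Let $h(\sigma)=DE(\pi e^\sigma)$. Poisson summation gives
\[
F_s(\pi)=\frac{\pi^2}{2s}\sum_{n\in\Z}\sech^2\big(\pi^2(n+\tfrac12)/s\big),
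\]
so $h$ decays faster than exponentially at both ends. Put $\lambda(w)=(1-2^{-w})\zeta(w)$. Termwise integration for $\operatorname{Re}w>1$ and the functional equation of $\zeta$ give
\[
\int_\R h(\sigma)e^{w\sigma}d\sigma=4w\pi^{-w}\Gamma(w+1)(1-2^{1-w})\zeta(w)\lambda(1+w)=-\frac{4w^2\lambda(1-w)\lambda(1+w)}{\cos(\pi w/2)}.
\]
By analytic continuation, the value at $w=i\xi$ is $4\xi^2|\lambda(1+i\xi)|^2\sech(\pi\xi/2)\ge0$. Thus $h(\sigma)=\int\cos(\xi\sigma)\,d\nu(\xi)$ with a positive measure $\nu$. By \eqref{eq:exp}, its second and fourth moments are $-D^3E(\pi)=5.1367\ldots$ and $D^5E(\pi)=79.79\ldots$. From $\sin y\ge y-y^3/6$ for $y\ge0$ we get
\begin{equation}\label{eq:h}
-h'(\sigma)\ge5.136\,\sigma-13.3\,\sigma^3\qquad(\sigma\ge0).
\end{equation}
So $h'<0$ on $(0,0.6]$, and Lemma \ref{lem:Om}(ii) gives the same for $\sigma\ge0.6$. Hence the even function $h$ is positive and $E$ increases. With $\ell=\frac12\log\delta$, we also get $G'(t)=h(\ell-t)-h(\ell+t)\ge0$.

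By \eqref{eq:Delta}, $G(t)$ is the integral of $-h'$ against $(t-|\sigma-\ell|)_+$. This weight is at least as large at $\sigma>0$ as at $-\sigma$, and both sides of \eqref{eq:h} are odd. Therefore
\begin{equation}\label{eq:G}
G(t)/t^2\ge\ell\,(5.136-13.3\ell^2-6.65t^2)\ge\ell\,(3.47-13.3\ell^2)+1.6625\,\ell\,(1-4t^2).
\end{equation}

\textbf{Part 2.} We have $\tau\le1-\exp(-\frac\pi2(e^{2\ell}-1))$, and the $\ell$-derivative of the right-hand side is at most $\pi\exp(-1.14\ell-3\ell^2)$. In particular $\ell\ge\tau/\pi$. For $\ell\le0.18$ the derivative is at most $\pi(1-1.14\ell-1.5\ell^2)$, whence
\[
1.08\,\tau\le\ell\,(3.4-1.93\ell-1.7\ell^2)<\ell\,(3.47-13.3\ell^2).
\]
On $[0.18,0.395]$ the concave function $\ell(3.47-13.3\ell^2)$ exceeds $0.54\ge1.08\tau$, as it does so at the endpoints. Since $\frac12\log2.2<0.395$, \eqref{eq:G} gives $G(t)/t^2>1.08\tau+0.529\tau(1-4t^2)$.
\end{proof}

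\section*{Proofs}
\section{The hyperbolic secant}\label{sec:sech}
\subsection{The frame operator}
As $\F g=g$, we may assume $a\ge b$. Let $t=\frac12\log(a/b)$, so that $P=\pi/b$ and $Q=\pi/a$. We insert the classical integral (compare \cite[Sec.~7]{Jan96})
\begin{equation}\label{eq:amb}
\langle g,M_\omega T_xg\rangle=e^{-\pi ix\omega}\frac{\pi\sin(\pi x\omega)}{\sinh(\pi x)\sinh(\pi\omega)},
\end{equation}
extended continuously to the axes, into \eqref{eq:janssen}. A dilation turns $T_{1/b},M_{1/a}$ into $U,V$. Since $2ie^{-\pi ikl\delta}\sin(\pi kl\delta)V^lU^k=[V^l,U^k]$, the operator $\delta^{-1}S$ is unitarily equivalent to
\[
H_t=F_P(X)+F_Q(Y)-1+C_t,\qquad C_t=2\pi i\,[Z_Q(Y),Z_P(X)].
\]
Let $A_t$ and $B_t$ be the bottom and top of its spectrum. We have to show $A_t<A_0$ and $B_t>B_0$ for $t>0$. Note that conjugation by $\F$ maps $H_t,C_t$ to $H_{-t},C_{-t}$.

If $f$ is supported in a short interval, then all terms containing $U^k$ with $k\ne0$ drop out of $\langle H_tf,f\rangle$, and $\langle F_Q(Y)f,f\rangle$ remains. Hence
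\begin{equation}\label{eq:test}
A_t\le F_Q(\pi),\qquad B_t\ge F_Q(0).
\end{equation}
By Lemma \ref{lem:chord} we have $H_t=L_t-N_t$, where $m_t=E(P)+E(Q)$ and
\begin{align*}
L_t&=m_t+\tfrac12\Om(P)(1+\cos X)+\tfrac12\Om(Q)(1+\cos Y),\\
N_t&=W_P(X)\sin^2X+W_Q(Y)\sin^2Y-C_t .
\end{align*}
The remainder $N_t$ is a positive operator. Indeed, $W_s\sin^2x\ge2sZ_s^2$, and $PQ\ge\pi^2$ gives
\[
|\langle C_tf,f\rangle|\le4\pi\|Z_P(X)f\|\,\|Z_Q(Y)f\|\le2P\|Z_P(X)f\|^2+2Q\|Z_Q(Y)f\|^2 .
\]
Thus $H_t\le L_t$, and Lemma \ref{lem:AM}(i) yields
\begin{equation}\label{eq:trial}
A_t-m_t\le\tau\sqrt{\Om(P)\Om(Q)},\qquad A_0-m_0\le0.39\,\Om(R).
\end{equation}

\begin{proposition}\label{pro:key}
Let $\vp$ be an invariant state and $v=\vp(\sin^2X)$. Then
\begin{align}
|\vp(C_t)-\vp(C_0)|&\le84.5\,Re^{-2R}\,v\,t^2,\label{eq:cross}\\
\vp(N_0)&\le(1-\eta)\,\Om(R)\,\vp(1+\cos X),\label{eq:N0}\\
\vp(N_t)&\ge\big(1+(3\delta-\tfrac32)t^2\big)\vp(N_0)\qquad(t\le\tfrac12).\label{eq:Nt}
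\end{align}
\end{proposition}
\begin{proof}
The Cauchy--Schwarz inequality and $|\sin kx|\le k|\sin x|$ give $|\vp([\sin lY,\sin kX])|\le2klv$. Expanding $\csch$, we find
\[
\vp(C_t)=\sum_{i,j\ge1}\gamma_{ij}\,e^{-iP-jQ},\qquad|\gamma_{ij}|\le16\pi v\,ij\,\rho_i\rho_j,
\]
with $\gamma_{ij}$ independent of $t$. Write $iP+jQ=s_0+y$, where $s_0=2R\sqrt{ij}$ and $y\ge0$. Then
\[
\big|\partial_t^2e^{-iP-jQ}\big|=\big|y^2+(2s_0-1)y-s_0\big|\,e^{-s_0-y}\le s_0e^{-s_0},
\]
because the polynomial lies between $-s_0$ and $s_0(y^2/2+2y-1)\le s_0e^y$. Moreover, $\sum_{ij=n}\rho_i\rho_j\le n$. By multiplicativity it suffices to check this for prime powers, and $\rho_j=1$ for powers of $2$, while $\rho_j<\frac32$ for odd prime powers. As $\vp(C_t)$ is even in $t$, Taylor's formula gives
\[
|\vp(C_t)-\vp(C_0)|\le16\pi Re^{-2R}vt^2\sum_{n\ge1}n^{5/2}e^{-2\pi(\sqrt n-1)} .
\]
The first nine terms sum to less than $1.677$, and the rest to less than $0.002$ by comparison with an integral. This proves \eqref{eq:cross}.

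Again by Cauchy--Schwarz, $\vp(N_0)\le\int(2W_R+4\pi\psi_R^2)\sin^2x\,d\mu$. Lemma \ref{lem:W} now gives \eqref{eq:N0}, and also $\vp(N_0)\le3.05\,I$ with $I=\int W_R\sin^2x\,d\mu$. By the same lemma, the right-hand side of \eqref{eq:cross} is at most $6It^2$. Lemma \ref{lem:growth} then shows that
\[
\vp(N_t)-\vp(N_0)\ge(10.6\,\delta-6)\,It^2\ge(3\delta-\tfrac32)\,t^2\vp(N_0).\qedhere
\]
\end{proof}

\subsection{The lower bound}
Let $\delta>1$ and $t>0$. Choose a state $\vp$ with $\vp(H_0)=A_0$. After averaging over the four powers of $\F$, we may assume it is invariant. With $z=-\vp(\cos X)$ we have
\begin{equation}\label{eq:var}
A_t\le\vp(H_t)=m_t+\tfrac12\big(\Om(P)+\Om(Q)\big)(1-z)-\vp(N_t),
\end{equation}
with equality at $t=0$. In particular, \eqref{eq:N0} gives
\begin{equation}\label{eq:coerc}
A_0-m_0\ge\eta\,\Om(R)(1-z)\ge0 .
\end{equation}
Recall that $m_0-m_t=G(t)$. We distinguish four cases.

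\subsubsection{The case $\delta\le2.2$ and $t\le\frac12$}
Let $\kappa=(\Om(P)+\Om(Q))/(2\Om(R))$. By Lemma \ref{lem:growth}, Lemma \ref{lem:Om}(i) and \eqref{eq:Delta}, we have $0<\Delta\Om\le3.2t^2$. Hence
\[
0<\kappa-1\le1.6\,t^2/\Om_0\le(3\delta-\tfrac32)\,t^2 .
\]
For the last step, $e^R/R$ is a convex function of $R^2$, so it suffices to check $\delta=1$ and $\delta=2.2$. There $1.6/\Om_0$ is less than $1.48$ and $4.6$, respectively.

Now \eqref{eq:Nt} gives $\vp(N_t)\ge\kappa\vp(N_0)$, and \eqref{eq:var} becomes $A_t-m_t\le\kappa(A_0-m_0)$. We average this inequality and the first one in \eqref{eq:trial}, with weights $1/\kappa$ and $1-1/\kappa$. The result is
\[
A_0-A_t\ge G(t)-\tau\,\Delta\Om\,\frac{\sqrt{\Om(P)\Om(Q)}}{\Om(P)+\Om(Q)}\ge G(t)-\frac{1.6\,\tau t^2}{\cosh\chi},\qquad\chi=\frac12\log\frac{\Om(Q)}{\Om(P)} .
\]
By \eqref{eq:c}, $\chi\ge R\sinh t-t\ge2.14t$, so $\cosh\chi\ge1+2.28t^2$. For $t\le\frac12$ we have
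\[
(1.609-2.116t^2)(1+2.28t^2)\ge1.609,
\]
and Lemma \ref{lem:E} shows that $A_0>A_t$.

\subsubsection{The case $\delta\le2.2$ and $t\ge\frac12$}
By Lemma \ref{lem:E}, $G(t)\ge G(\frac12)>0.27\tau$. We bound $A_0$ by \eqref{eq:coerc} and Lemma \ref{lem:AM}(ii), and $A_t$ by \eqref{eq:trial} and Lemma \ref{lem:Om}(iii). This gives
\[
A_0-A_t>\tau\,\Om_0\big(0.27/\Om_0+\eta(1-\tau)-0.701\big).
\]
Both $1/\Om_0$ and $\eta$ increase with $\delta$, and $1-\tau\ge\max\{e^{-\pi(\delta-1)/2},\frac12\}$. The following interval estimates show that the bracket is positive.
\[
\begin{array}{c|ccccc}
\delta\in&[1,1.1]&[1.1,1.2]&[1.2,1.3]&[1.3,1.4]&[1.4,2.2]\\\hline
0.27/\Om_0\ge&0.248&0.276&0.306&0.338&0.373\\
\eta\ge&0.545&0.602&0.650&0.692&0.728\\
1-\tau\ge&0.854&0.730&0.624&0.533&0.500\\\hline
0.27/\Om_0+\eta(1-\tau)\ge&0.713&0.715&0.711&0.706&0.737
\end{array}
\]

\subsubsection{The case $\delta\ge2.2$ and $Q\ge R-1$}
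Here $R>4.65$, so $Q>3.65$, $t<\frac12$ and $\eta\ge0.88$. Comparing \eqref{eq:coerc} with the second inequality in \eqref{eq:trial} gives $z\ge1-0.39/0.88>0.55$. By \eqref{eq:Nt}, $\vp(N_t)\ge\vp(N_0)$. Hence \eqref{eq:var}, \eqref{eq:Delta} and Lemma \ref{lem:Om}(ii) yield
\[
A_t-A_0\le\Delta E+\tfrac12(1-z)\Delta\Om=\tfrac12\Delta(\Om_*-z\Om)<0 .
\]

\subsubsection{The case $\delta\ge2.2$ and $Q\le R-1$}
By \eqref{eq:c} and $R>4.65$,
\[
c(R-1)(1-2e^{1-R})\ge e\,(1-1/R)(1-2e^{1-R})\,c(R)>2c(R).
\]
Using \eqref{eq:test}, the monotonicity of $E$, \eqref{eq:alt} and \eqref{eq:coerc}, we conclude that
\[
A_t\le F_Q(\pi)\le F_{R-1}(\pi)<1-4c(R)\le m_0\le A_0 .
\]

\subsection{The upper bound}\label{sec:upper}
Let $\delta\ge1$ and $t>0$. We first construct a suitable state by the classical power iteration of Perron--Frobenius theory.

Let $B'$ be the top of the support of the spectral measure of $g$ with respect to $H_0\ge0$. Since $H_0$ preserves non-negative functions, $|f|\le Kg$ implies $\|H_0^nf\|\le K\|H_0^ng\|\le K(B')^n$. The spectral measure of such an $f$ is therefore supported in $[0,B']$. These $f$ are dense because $g>0$, so $B'=B_0$. Consequently, the unit vectors $f_n=H_0^ng/\|H_0^ng\|$ satisfy
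\[
f_n\ge0,\qquad\F f_n=f_n,\qquad\langle H_0f_n,f_n\rangle\to B_0 .
\]
A weak-$*$ cluster point of the associated vector states is an invariant state $\vp$ with
\begin{equation}\label{eq:PF}
\vp(H_0)=B_0,\qquad\vp_k:=\vp(U^k)\ge|\vp(V^lU^k)|\quad(k,l\in\Z).
\end{equation}
By \eqref{eq:test} and $H_0\le L_0$,
\begin{equation}\label{eq:B0}
1+\tfrac12\big(\Om(R)+\Om_*(R)\big)\le B_0\le\vp(L_0)=1+\Om_*(R)+\vp_1\Om(R).
\end{equation}
Together with \eqref{eq:alt}, this gives $\vp_1\ge\frac12-e^{-\pi}>0.45$.

\textbf{Part 1: $t\le\frac12$.} All $\vp_k$ are non-negative, and in particular $v=\frac12(1-\vp_2)\le\frac12$. Lemma \ref{lem:growth}, \eqref{eq:c} and \eqref{eq:cross} give
\[
B_t-B_0\ge2\sum_{k\ge1}\vp_k\,\Delta[c(ks)]+\vp(C_t)-\vp(C_0)\ge Re^{-R}t^2\big(1.98-42.25e^{-\pi}\big)>0 .
\]

\textbf{Part 2: $t\ge\frac12$.} By \eqref{eq:c} and the monotonicity of $c$, we have for all $k$
\[
c(kQ)/c(kR)\ge\exp\big(\pi(1-e^{-1/2})-\tfrac12\big)>2 .
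\]
Hence $B_t\ge F_Q(0)>1+\Om(R)+\Om_*(R)\ge B_0$ by \eqref{eq:test} and \eqref{eq:B0}. The proof of Theorem \ref{thm:main} is complete. \qed

\subsection{The rotated lattice}
Let $\delta\ge2$ and let $\Lambda$ be the rotated lattice of Proposition \ref{pro:rot}. Then $\delta\Lambda=\{\sqrt{\delta/2}\,(k,l):k\equiv l\bmod2\}$. With $y=R/\sqrt2\ge\pi$, \eqref{eq:janssen} and \eqref{eq:amb} give
\[
\|\delta^{-1}S-1\|\le4\sum_{k\ge1}c(2ky)+4\pi\sum_{\substack{k,l\ge1\\k\equiv l\bmod 2}}\csch(ky)\csch(ly)\le16.32\,(y+\pi)e^{-2y}.
\]
By \eqref{eq:test} and \eqref{eq:alt}, both $1-A_0$ and $B_0-1$ are at least $3.9Re^{-R}$. The quotient of the two estimates is
\[
\frac{16.32}{3.9}\Big(\frac1{\sqrt2}+\frac\pi R\Big)e^{-(\sqrt2-1)R}.
\]
It decreases in $R$ and is less than $0.95$ at $R=\pi\sqrt2$. This proves Proposition \ref{pro:rot}. \qed

\section{The Gaussian}\label{sec:gauss}
We prove Theorem \ref{thm:gauss}, again assuming $\delta\ge1$ and $a>b$. In this section we put $R=\pi\delta/2$ and $t=\log(a/b)$, and keep $P=Re^t$, $Q=Re^{-t}$. By \eqref{eq:janssen}, $\delta^{-1}S$ is unitarily equivalent to
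\[
H_t=\sum_{k,l\in\Z}e^{-Pk^2-Ql^2}\,\Pi_{kl},\qquad\Pi_{kl}=e^{-\pi ikl\delta}V^lU^k,
\]
and $\F\Pi_{kl}\F^{-1}=\Pi_{l,-k}$. Let $B_t=\|H_t\|$, $\Theta(s)=\sum_{k\in\Z}e^{-sk^2}$ and $u=\cosh t-1$. As in \eqref{eq:test}, $B_t\ge\Theta(Q)$, and the triangle inequality gives $B_0\le\Theta(R)^2$.

\textbf{Part 1: $u\ge0.3$.} Here $Q\le0.47R$. With $y=e^{-R}<0.208$ we get
\[
B_t\ge1+2y^{0.47}+2y^2\ge1+4.5y+2y^2>1+4y+4.3y^2\ge\Theta(R)^2\ge B_0 .
\]

\textbf{Part 2: $u\le0.3$.} The construction in Section \ref{sec:upper} applies without change and gives an invariant state with \eqref{eq:PF}. By invariance, $|\vp(\Pi_{kl})|\le\min\{\vp_{|k|},\vp_{|l|}\}$ and $\vp(H_t)=\vp(H_{-t})$. Therefore
\begin{equation}\label{eq:gauss}
B_t-B_0\ge\sum_{k,l\in\Z}d_{kl}\,\vp(\Pi_{kl})\ge4\sum_{k\ge1}\vp_k\Big(d_{k0}-|d_{kk}|-2\sum_{0<l<k}|d_{kl}|\Big),
\end{equation}
where
\[
d_{kl}=e^{-R(k^2+l^2)}\Big(e^{-R(k^2+l^2)u}\cosh\big(R(k^2-l^2)\sinh t\big)-1\Big).
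\]
Since $\sinh^2t=2u+u^2$, we have
\[
\cosh(\tfrac\pi2\sinh t)\ge1+2.46u+2.24u^2+u^3\ge(1+1.58u+1.48u^2)(1+0.7u)\ge e^{\pi u/2}(1+0.7u).
\]
So \eqref{eq:scale} with $r=k^2\delta$ gives $d_{k0}\ge0.7r^2u\,e^{-Rk^2}>0$. For $1\le l\le k$, the definition shows that $-\pi ru\,e^{-R(k^2+l^2)}\le d_{kl}\le e^{-Rl^2}d_{k0}$. Hence
\[
|d_{kl}|\le\max\{1,4.5/k^2\}\,e^{-\pi l^2/2}\,d_{k0}.
\]
As $\sum_{l\ge1}e^{-\pi l^2/2}<0.21$, every bracket in \eqref{eq:gauss} is positive. Finally, some $\vp_k$ with $k\ge1$ is positive, since otherwise $B_0=\vp(H_0)=1<\Theta(R)$. Thus $B_t>B_0$. \qed

\begin{thebibliography}{99}
\bibitem{BFS} L.~B\'etermin, M.~Faulhuber, S.~Steinerberger, \emph{A variational principle for Gaussian lattice sums}, arXiv:2110.06008.
\bibitem{BZ} F.~P.~Boca, A.~Zaharescu, \emph{Norm estimates of almost Mathieu operators}, J. Funct. Anal. 220 (2005); arXiv:math-ph/0201028.
\bibitem{BGL} A.~Borichev, K.~Gr\"ochenig, Yu.~Lyubarskii, \emph{Frame constants of Gabor frames near the critical density}, J. Math. Pures Appl. 94 (2010); arXiv:0909.4937.
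\bibitem{Fau18} M.~Faulhuber, \emph{Minimal frame operator norms via minimal theta functions}, J. Fourier Anal. Appl. 24 (2018); arXiv:1608.01168.
\bibitem{Fau19} M.~Faulhuber, \emph{Some curious results related to a conjecture of Strohmer and Beaver}, arXiv:1901.00356.
\bibitem{FS} M.~Faulhuber, I.~Shafkulovska, \emph{Gabor frame bound optimizations}, Appl. Comput. Harmon. Anal. 67 (2023); arXiv:2204.02917.
\bibitem{FSt} M.~Faulhuber, S.~Steinerberger, \emph{Optimal Gabor frame bounds for separable lattices and estimates for Jacobi theta functions}, J. Math. Anal. Appl. 445 (2017); arXiv:1601.02972.
\bibitem{Gag} J.~Gagnaire, \emph{Quantitative sampling inequalities and irregular Gabor frames with applications to the asymmetric hyperbolic secant}, arXiv:2612.03443.
\bibitem{Gro} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.
\bibitem{Jan95} A.~J.~E.~M.~Janssen, \emph{Duality and biorthogonality for Weyl--Heisenberg frames}, J. Fourier Anal. Appl. 1 (1995).
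\bibitem{Jan96} A.~J.~E.~M.~Janssen, \emph{Some Weyl--Heisenberg frame bound calculations}, Indag. Math. 7 (1996).
\bibitem{JS} A.~J.~E.~M.~Janssen, T.~Strohmer, \emph{Hyperbolic secants yield Gabor frames}, Appl. Comput. Harmon. Anal. 12 (2002); arXiv:math/0301134.
\bibitem{MS} S.~Massar, P.~Spindel, \emph{Uncertainty relation for the discrete Fourier transform}, Phys. Rev. Lett. 100 (2008); arXiv:0710.0723.
\bibitem{SB} T.~Strohmer, S.~Beaver, \emph{Optimal OFDM design for time-frequency dispersive channels}, IEEE Trans. Commun. 51 (2003).
\end{thebibliography}

\end{document}
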